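\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ox}{\otimes}
\newcommand{\sq}{\square}
\newcommand{\lamb}{\lambda_\bullet}
\newcommand{\glr}{\mathfrak{gl}_r}
\newcommand{\sing}{\mathsf{sing}}
\newcommand{\crys}{\mathtt{B}}
\newcommand{\Part}{\mathtt{Part}}
\newcommand{\Lmu}{L(\lamb)^{\sing}_\mu}
\newcommand{\Bmu}{\crys(\lamb)^{\sing}_\mu}
\newcommand{\bspec}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\overline{M}_{0,n+1}}
\newcommand{\oM}{M_{0,n+1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

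\title{Real Bethe vectors, crystals and labelled polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectrum of the Bethe algebras for the \( \glr \) Gaudin model is simple over real points, by a theorem of Mukhin, Tarasov and Varchenko. White proved that its real monodromy is the action of the pure cactus group on a tensor product of crystals. We give a short deduction of the second theorem from the first. Bethe eigenvalues and components of crystals both satisfy three elementary axioms, and these axioms have only one model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gaudin Hamiltonians}

Let \( \lamb = (\lambda_1,\ldots,\lambda_n) \) be a sequence of partitions with at most \( r \) rows, and let \( L(\lamb) = L(\lambda_1)\ox\cdots\ox L(\lambda_n) \) be the corresponding product of irreducible \( \glr \)-modules. Write \( e_{ij}^{(a)} \) for the matrix unit \( e_{ij} \) acting in the \( a \)th factor. The Gaudin model attaches to distinct complex numbers \( z = (z_1,\ldots,z_n) \) the Hamiltonians
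\begin{equation}
\label{eq:hamiltonians}
H_a(z) = \sum_{b\neq a}\frac{\Omega_{ab}}{z_a-z_b}, \qquad \Omega_{ab} = \sum_{i,j} e_{ij}^{(a)}e_{ji}^{(b)}.
\end{equation}
They act on the space \( \Lmu \) of singular vectors of weight \( \mu \), where they belong to a commutative algebra \( A(\lamb;z)_\mu \), the \emph{Bethe algebra}~\cite{FFR,Tal}. This paper concerns the way its eigenlines are permuted when \( z \) travels round a loop.

\subsection{The main result}

Let \( n\ge2 \). The Bethe algebra is unchanged by affine transformations of \( z \), so its spectra \( \bspec(\lamb;z)_\mu \) are the fibres of a map
\[
\pi : \bspec(\lamb)_\mu \longrightarrow \oM(\CC).
\]
Let \( U \) be the set of points where the spectrum is simple. It is Zariski open and contains all real points~\cite{MTV09}. Over \( U \) the map \( \pi \) is a covering, whose fibre is the set of eigenlines. The Galois group \( \Gal(\pi;z) \) is the monodromy group of this covering~\cite[Section~I.2]{Har}.

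The fibre has the same size as the set \( \Bmu \) of singular elements of weight \( \mu \) in the crystal \( \crys(\lamb) = \crys(\lambda_1)\ox\cdots\ox\crys(\lambda_n) \). The pure cactus group \( PJ_n \) acts on this set by a construction of Henriques and Kamnitzer~\cite{HK}. We give a new proof of the main theorem of White's paper~\cite{Whi}, which settled a conjecture of Etingof (see~\cite{Ryb}) for \( \glr \).

\begin{Theorem}[White]
\label{thm:main}
For every \( z\in U \) there are a homomorphism \( PJ_n\to\Gal(\pi;z) \) and a \( PJ_n \)-equivariant bijection
\[
\bspec(\lamb;z)_\mu \xrightarrow{\ \sim\ } \Bmu .
\]
Both are canonical on the real chamber \( z_1<\cdots<z_n \). At any other point they are obtained by transport from this chamber along a path in \( U \).
\end{Theorem}

We also show that the homomorphism is the monodromy along \( \M(\RR) \), which gives the conjecture in its original form (Theorem~\ref{thm:etingof}).

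The idea is to regard a Bethe eigenvalue as a continuous function on the closed simplex \( -\infty\le z_1\le\cdots\le z_n\le\infty \). Its restriction to a face is a Bethe eigenvalue for fewer points. Components of \( \crys(\lamb) \) have faces too, obtained by merging and discarding tensor factors. In both settings the faces obey three rules, and we show that the rules determine the whole structure, including the cactus action. The only case which has to be computed is a multiplicity space of dimension two.

\subsection{Earlier proofs}

White's proof passes to Schubert intersections by the isomorphism of~\cite{MTV09}. It then uses Speyer's extension of these to \( \M \), and his description of its real points by dual equivalence growth diagrams~\cite{Spe}. Finally it matches the diagrams with crystals using the RSK correspondence and dual equivalence. Halacheva, Kamnitzer, Rybnikov and Weekes~\cite{HKRW} prove the conjecture for all semisimple Lie algebras, by constructing crystals from the eigenlines of shift of argument algebras. Kamnitzer and Rybnikov~\cite{KR} carry that strategy over to other Gaudin models.

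Our proof is specific to \( \glr \), and needs none of these constructions. It uses the statement that the Bethe algebras are commutative with simple spectrum at real points (Theorem~\ref{thm:mtv}), which is also White's starting point and says nothing about monodromy. On the other side it uses only the basic properties of crystals and the definition of the cactus action.

\subsection{Growth diagrams and operadic coverings}

Several ingredients have precedents. Labelling walls by partitions and reducing to the vector representation come from~\cite{Spe,Whi}, and before that Purbhoo~\cite{Pur} had described the real monodromy of the Wronski map by jeu de taquin. Our third axiom is a form of Fomin's local rule for growth diagrams~\cite{Fom}. For its role in the theory of crystals see~\cite{vL,Len,Wes}, and for the Schubert setting see~\cite{Spe}. The computation by which we verify it for Bethe algebras resembles the one behind Young's seminormal form~\cite{OV}.

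Treating all tensor products at once is the point of view of the operadic coverings in~\cite{HKRW}. Our first axiom is a version of their gluing property, written as the \( 2 \)-Segal condition of~\cite{DK}. The degeneration in Section~\ref{sec:wall} is the codimension one case of Rybnikov's~\cite{Ryb}, for which we give a direct argument. Knutson, Tao and Woodward~\cite{KTW} recover the Littlewood--Richardson numbers from associativity and the Pieri rule, and Theorem~\ref{thm:unique} is an analogue for sets. This uniqueness theorem and the use of the closed simplex are what shorten the proof.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and lists the standard facts we need. Section~\ref{sec:polygons} gives the axioms, proves uniqueness and checks the axioms for crystals. Section~\ref{sec:bethe} checks them for Bethe algebras and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}
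\label{sec:prelim}

\subsection{Notation}

We write \( [p,q] = \{p,p+1,\ldots,q\} \), and \( \Part \) for the set of \emph{nonempty} partitions with at most \( r \) rows. (Empty partitions are dealt with in Section~\ref{sec:proof}.) The partition \( (1) \) is written \( \sq \), and the weights of \( L(\sq)=\CC^r \) are \( \epsilon_1,\ldots,\epsilon_r \). The notation \( \nu\lessdot\mu \) means that \( \mu\in\Part \) is obtained from \( \nu \) by adding one box.

\subsection{Crystals and the cactus group}
\label{sec:crystals}

We refer to~\cite{HoK} and~\cite{HK} for the following facts. The crystal \( \crys(\lamb) \) is a disjoint union of connected crystals \( \crys(\mu) \), with the same multiplicities as in \( L(\lamb) \). Each component has exactly one singular element, and its isomorphism with \( \crys(\mu) \) is unique. Let \( P(b)\in\crys(\mu) \) be the image of \( b \) under the isomorphism for its component. Uniqueness gives
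\begin{equation}
\label{eq:assoc}
P(P(b)\ox P(c)) = P(b\ox c).
\end{equation}
A Kashiwara operator acts on \( b\ox c \) by acting on one of the two factors. We use Kashiwara's convention, in which \( b \) is singular whenever \( b\ox c \) is. (For the opposite convention, read the check of (P3) in Section~\ref{sec:crystal-system} from right to left.)

The Sch\"utzenberger involution \( \xi \) preserves each component, reverses weights and exchanges \( \tilde e_i \) with \( \tilde f_{r-i} \). For \( b = b_1\ox\cdots\ox b_n \) put \( b^* = \xi(b_n)\ox\cdots\ox\xi(b_1) \). Then \( b\mapsto\xi(b^*) \) is an isomorphism from \( \crys(\lambda_1,\ldots,\lambda_n) \) to \( \crys(\lambda_n,\ldots,\lambda_1) \). Hence \( b\mapsto b^* \) takes components to components, and
\begin{equation}
\label{eq:star}
P(\xi(b^*)) = P(b), \qquad P(b^*) = \xi(P(b)).
\end{equation}

The \emph{cactus group} \( J_n \) is generated by involutions \( s_{pq} \), \( 1\le p<q\le n \). The further relations are that generators with disjoint intervals commute, and that \( s_{pq}s_{kl}s_{pq} = s_{p+q-l,\,p+q-k} \) when \( [k,l]\subseteq[p,q] \). There is a homomorphism \( J_n\to S_n \), \( g\mapsto\hat g \), for which \( \hat s_{pq} \) reverses \( [p,q] \). Its kernel is \( PJ_n \). The group \( J_n \) acts on \( \bigsqcup_{\lamb}\crys(\lamb) \) by crystal isomorphisms: \( s_{pq} \) replaces the segment \( c = b_p\ox\cdots\ox b_q \) of \( b \) by \( \xi(c^*) \).

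\subsection{Simple spectrum}
\label{sec:simple}

A commuting family of operators on a finite dimensional space has \emph{simple spectrum} if the space is a direct sum of one dimensional joint eigenspaces. In that case some finite linear combination \( M \) of the operators has distinct eigenvalues. If \( M \) is perturbed continuously or holomorphically, its eigenvalues remain distinct and its eigenlines move continuously or holomorphically. They are eigenlines for every operator which commutes with the perturbed \( M \).

\section{Polygon systems}
\label{sec:polygons}

\subsection{The axioms}

Consider sets \( X_1=\Part, X_2, X_3,\ldots \) with the following operations. Each subset \( F = \{f_0<\cdots<f_m\} \) of \( [0,n] \) with \( m\ge1 \) gives a \emph{face map} \( X_n\to X_m \), \( x\mapsto x_F \). Each \( X_n \) has an involution \( x\mapsto\bar x \), called \emph{reversal}, which is the identity on \( X_1 \). We require
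\begin{equation}
\label{eq:faces}
x_{[0,n]} = x, \qquad (x_F)_G = x_{\{f_g \,:\, g\in G\}}, \qquad (\bar x)_F = \overline{x_{n-F}},
\end{equation}
where \( n-F = \{n-f : f\in F\} \).

Picture \( x\in X_n \) as a polygon with vertices \( 0,\ldots,n \), and \( x_F \) as the polygon spanned by \( F \). The chord joining \( i<j \) carries the \emph{label} \( x_{ij} = x_{\{i,j\}}\in\Part \). The \emph{sides} of \( x \) are the labels \( x_{01},x_{12},\ldots,x_{n-1,n} \), and its \emph{base} is \( x_{0n} \). Let \( X(\lamb)_\mu \) be the set of polygons with sides \( \lamb \) and base \( \mu \). For \( 1\le p\le q\le n \), the chord joining \( p-1 \) and \( q \) cuts a polygon into an inner and an outer part, with vertices
\[
I = [p-1,q] \quad\text{and}\quad O = [0,p-1]\cup[q,n].
\]

\begin{Definition}
These data form a \emph{polygon system} if the following hold.
\begin{enumerate}
\item[(P1)] For all \( p<q \), the map \( x\mapsto(x_I,x_O) \) is a bijection
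\[
X(\lamb)_\mu \to \bigsqcup_\nu X(\lambda_p,\ldots,\lambda_q)_\nu\times X(\lambda_1,\ldots,\lambda_{p-1},\nu,\lambda_{q+1},\ldots,\lambda_n)_\mu .
\]
\item[(P2)] The set \( X(\nu,\sq)_\mu \) has one element if \( \nu\lessdot\mu \), and is empty otherwise.
\item[(P3)] If \( X(\sq,\nu,\sq)_\mu \) has exactly two elements, reversal exchanges them.
\end{enumerate}
\end{Definition}

Note that (P1) is automatic for \( p=q \), and that (P2) also holds for \( X(\sq,\nu)_\mu \), by reversal. As soon as (P1) holds we can define maps \( s_{pq}:X_n\to X_n \) by turning over the inner part:
\begin{equation}
\label{eq:flip}
(s_{pq}x)_I = \overline{x_I}, \qquad (s_{pq}x)_O = x_O .
\end{equation}

By (P1) and (P2) alone, \( x\mapsto x_{02} \) is a bijection from \( X(\sq,\nu,\sq)_\mu \) to the set of \( \kappa \) with \( \nu\lessdot\kappa\lessdot\mu \). There are at most two such \( \kappa \), and there are two exactly when
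\begin{equation}
\label{eq:two}
\mu = \nu+\epsilon_i+\epsilon_j \quad\text{with } i<j \text{ and } \nu+\epsilon_i,\ \nu+\epsilon_j\in\Part .
\end{equation}
Since \( x_{13} = (\bar x)_{02} \), axiom (P3) gives the \emph{local rule}: if there is one such \( \kappa \) then \( x_{13}=x_{02} \), and if there are two then \( x_{13} \) is the one different from \( x_{02} \).

\subsection{The fundamental case}

Call a polygon \emph{fundamental} if all its sides are \( \sq \).

\begin{Lemma}
\label{lem:fundamental}
Let \( X \) and \( Y \) be polygon systems.
\begin{enumerate}[(i)]
\item A polygon in \( X \) with at most one side different from \( \sq \) is determined by its labels.
\item Every \( \mu\in\Part \) is the base of a fundamental polygon in \( X \).
\item There is a unique label preserving bijection \( \phi_0 \) from the fundamental polygons of \( X \) to those of \( Y \).
\end{enumerate}
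\end{Lemma}

\begin{proof}
For (i) let \( x\in X_n \) with \( n\ge2 \). After reversing if necessary, its last side is \( \sq \). By (P1), \( x \) is determined by \( x_{[0,n-1]} \) and \( x_{\{0,n-1,n\}} \). These are determined by their labels, by induction and (P2) respectively.

The same induction shows that \( x\mapsto(x_{01},\ldots,x_{0n}) \) is a bijection from the fundamental polygons in \( X_n \) to the chains \( \sq = \kappa_1\lessdot\cdots\lessdot\kappa_n \). This gives (ii), and it gives a bijection \( \phi_0 \) preserving the labels \( x_{0j} \). If \( i\ge1 \) and \( j\ge i+2 \), the local rule for \( x_{\{i-1,i,j-1,j\}} \) computes \( x_{ij} \) from \( x_{i,j-1} \), \( x_{i-1,j-1} \) and \( x_{i-1,j} \). The rule is the same in \( X \) and \( Y \), and \( x_{i,i+1}=\sq \). Hence \( \phi_0 \) preserves every \( x_{ij} \), by induction on \( i+j \).
\end{proof}

\subsection{The general case}

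\begin{Theorem}
\label{thm:unique}
Let \( X \) and \( Y \) be polygon systems. There is a unique family of bijections \( \phi:X_n\to Y_n \) which is the identity on \( \Part \) and commutes with the face maps. It also commutes with reversal and with every \( s_{pq} \).
\end{Theorem}

\begin{proof}
Let \( x\in X(\lamb)_\mu \). Put \( f_a = |\lambda_1|+\cdots+|\lambda_a| \), \( F = \{0=f_0,f_1,\ldots,f_n\} \) and \( N=f_n \). A \emph{refinement} of \( x \) is a fundamental polygon \( y\in X_N \) with \( y_F=x \). Applying (P1) \( n \) times, we see that a refinement is the same as a free choice of \( n \) \emph{caps}
\[
y_{[f_{a-1},f_a]}\in X(\sq,\ldots,\sq)_{\lambda_a}, \qquad 1\le a\le n.
\]
So refinements exist, by Lemma~\ref{lem:fundamental}(ii). Any \( \phi \) as in the theorem preserves labels, and must therefore be given by
\begin{equation}
\label{eq:phi}
\phi(x) = \phi_0(y)_F .
\end{equation}

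We claim the right hand side is independent of \( y \). It is enough to compare refinements \( y,y' \) which differ only in the \( a \)th cap. Let \( O = [0,f_{a-1}]\cup[f_a,N] \). By (P1), \( y_O \) is determined by \( x \) and the other caps, so \( y_O=y'_O \). Therefore \( \phi_0(y)_O \) and \( \phi_0(y')_O \) have the same labels. They have at most one side different from \( \sq \), so they are equal by Lemma~\ref{lem:fundamental}(i). As \( F\subseteq O \), the claim follows.

Thus \eqref{eq:phi} defines a map. Since \( \phi_0(y) \) refines \( \phi(x) \), exchanging the roles of \( X \) and \( Y \) gives its inverse. The polygon \( \bar x \) is refined by \( \bar y \), and a face \( x_G \) is refined by \( y_K \), where \( K = [f_{\min G},f_{\max G}] \). Comparing labels gives \( \phi_0(\bar y) = \overline{\phi_0(y)} \) and \( \phi_0(y_K) = \phi_0(y)_K \). By \eqref{eq:faces}, \( \phi \) commutes with reversal and faces, and by \eqref{eq:flip} it commutes with \( s_{pq} \).
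\end{proof}

\subsection{The polygon system of crystals}
\label{sec:crystal-system}

Let \( C_n \) be the set of components of \( \bigsqcup_{\lamb\in\Part^n}\crys(\lamb) \), so that \( C_1=\Part \). For \( b = b_1\ox\cdots\ox b_n \) put
\[
b_F = P(b_{f_0+1}\ox\cdots\ox b_{f_1})\ox\cdots\ox P(b_{f_{m-1}+1}\ox\cdots\ox b_{f_m}).
\]
Moving \( b \) by a Kashiwara operator either fixes \( b_F \) or moves it by the same operator. So \( b\mapsto b_F \) induces face maps on components, while \( b\mapsto b^* \) induces a reversal. The identities \eqref{eq:faces} follow from \eqref{eq:assoc} and \eqref{eq:star}. Taking singular elements identifies \( C(\lamb)_\mu \) with \( \Bmu \).

\begin{Proposition}
\label{prp:crystals}
The sets \( C_n \) form a polygon system, and the maps \eqref{eq:flip} give the cactus action of Section~\ref{sec:crystals}.
\end{Proposition}

\begin{proof}
Fix a component of \( \crys(\lambda_p,\ldots,\lambda_q) \), of highest weight \( \nu \). The elements \( b\in\crys(\lamb) \) with \( b_I \) in this component form a subcrystal, and \( b\mapsto b_O \) maps it isomorphically onto \( \crys(\lambda_1,\ldots,\lambda_{p-1},\nu,\lambda_{q+1},\ldots,\lambda_n) \). This proves (P1), and (P2) is the Pieri rule.

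For (P3) assume \eqref{eq:two}. Let \( x \) be the component with \( x_{02} = \nu+\epsilon_j \), and let \( b_1\ox b_2\ox b_3 \) be its singular element. Then \( b_1\ox b_2 \) is singular of weight \( \nu+\epsilon_j \), so \( b_3 \) has weight \( \epsilon_i \). Apply raising operators to \( b_2\ox b_3 \) until a singular element \( b_2'\ox b_3' \) is reached. Then \( b_2' \) has weight \( \nu \), and \( b_3' \) has weight \( \epsilon_k \) with \( k\le i<j \). Hence \( x_{13} = \nu+\epsilon_k\ne x_{02} \), so \( \bar x\ne x \).

The generator \( s_{pq} \) replaces \( c=b_I \) by \( \xi(c^*) \), which lies in the component of \( c^* \). It fixes \( b_O \) by \eqref{eq:star}. This is \eqref{eq:flip}.
\end{proof}

\section{Bethe algebras}
\label{sec:bethe}

\subsection{Definition of Bethe algebras}

Put \( e_{ij}(u) = \sum_a e_{ij}^{(a)}/(u-z_a) \) and \( \partial = d/du \). Define operators \( B_k(u;z) \) on \( L(\lamb) \) by
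\begin{align*}
\D &= \sum_{\sigma\in S_r}\sgn(\sigma)\bigl(\delta_{\sigma(1)1}\partial-e_{\sigma(1)1}(u)\bigr)\cdots\bigl(\delta_{\sigma(r)r}\partial-e_{\sigma(r)r}(u)\bigr)\\
&= \partial^r+\sum_{k=1}^r B_k(u;z)\,\partial^{r-k}.
\end{align*}

\begin{Theorem}
\label{thm:mtv}
Let \( z_1,\ldots,z_n\in\CC \) be distinct.
\begin{enumerate}[(i)]
\item \textup{(\cite{Tal}, \cite[Propositions~8.2 and~8.3]{MTV06})} The operators \( B_k(u;z) \), for all \( k \) and \( u \), commute with each other and with \( \glr \).
\item \textup{(\cite[Corollary~6.3]{MTV09})} If the \( z_a \) are real, these operators have simple spectrum on \( \Lmu \).
\end{enumerate}
\end{Theorem}

The Bethe algebra \( A(\lamb;z)_\mu \) is the unital algebra they generate on \( \Lmu \). As \( B_k \) is rational in \( u \), any infinite set of values of \( u \) generates it. It contains the Hamiltonians \eqref{eq:hamiltonians}, because the residue of \( B_2 \) at \( u=z_a \) is \( \sum_{b\ne a}(|\lambda_a||\lambda_b|-\Omega_{ab})/(z_a-z_b) \).

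Each \( B_k \) is a homogeneous polynomial of degree \( k \) in the quantities \( 1/(u-z_a) \), with constant operator coefficients. It therefore makes sense when some \( z_a \) coincide or are infinite, and
\begin{equation}
\label{eq:affine}
B_k(\alpha u+\beta;\alpha z+\beta) = \alpha^{-k}B_k(u;z).
\end{equation}

On a single factor \( L(\nu) \) placed at \( z=0 \), Schur's lemma shows that \( B_k \) is a scalar \( c_k(\nu)u^{-k} \). Only the term \( \sigma=1 \) of \( \D \) survives on the highest weight vector, so \( \D = (\partial-\nu_1/u)\cdots(\partial-\nu_r/u) \). This kills \( u^s \) exactly when \( s = \nu_i+r-i \) for some \( i \). Hence the numbers \( c_k(\nu) \) determine \( \nu \).

\subsection{Branches of the spectrum}

Let
\[
\Delta_n = \{z : -\infty\le z_1\le\cdots\le z_n\le\infty\},
\]
and let \( \Delta_n^\circ\subseteq\RR^n \) be the chamber where all the inequalities are strict. For \( u\in\CC\setminus\RR \) the operator \( B_k(u;z) \) is continuous on the whole of \( \Delta_n \). For \( F = \{f_0<\cdots<f_m\} \) define \( \iota_F:\Delta_m\to\Delta_n \) by
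\[
\iota_F(w) = (\underbrace{-\infty,\ldots,-\infty}_{f_0},\underbrace{w_1,\ldots,w_1}_{f_1-f_0},\ldots,\underbrace{w_m,\ldots,w_m}_{f_m-f_{m-1}},\underbrace{\infty,\ldots,\infty}_{n-f_m}).
\]

By Theorem~\ref{thm:mtv} and Section~\ref{sec:simple}, the Bethe eigenlines in \( \Lmu \) form a covering of \( \Delta_n^\circ \). It is trivial because \( \Delta_n^\circ \) is convex. Given a sheet \( z\mapsto\ell(z) \), let \( x(z) \) be the function
\[
(k,u)\longmapsto\text{the eigenvalue of } B_k(u;z) \text{ on } \ell(z), \qquad u\in\CC\setminus\RR .
\]
We call \( x \) a \emph{branch of type} \( (\lamb,\mu) \) and write \( \ell=\ell_x \). Continuity of \( x \) will mean continuity for each fixed \( (k,u) \). By \eqref{eq:affine} and continuity, \( \ell_x(\alpha z)=\ell_x(z) \) for \( \alpha>0 \). Let \( E_n \) be the set of branches of all types with \( \lamb\in\Part^n \), so that \( E_1=\Part \).

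\begin{Lemma}
\label{lem:branches}
Let \( x \) be a branch of type \( (\lamb,\mu) \).
\begin{enumerate}[(i)]
\item The value of \( x \) at one point of \( \Delta_n^\circ \) determines \( \lamb \), \( \mu \) and \( \ell_x \).
\item The branch extends continuously to \( \Delta_n \), and each value \( x(z) \) is a joint eigenvalue of the \( B_k(u;z) \) on \( \Lmu \).
\item For every \( F \), the function \( x_F = x\circ\iota_F \) is a branch.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The operator \( (u-z_a)^kB_k(u;z) \) tends to \( c_k(\lambda_a) \) as \( u\to z_a \). On \( \Lmu \), the operator \( u^kB_k(u;z) \) tends to \( c_k(\mu) \) as \( u\to\infty \). So \( x(z) \) determines the type. It determines the sheet because the spectrum is simple.

(ii) Fix \( k \), \( u \) and \( z^0\in\Delta_n \). Surround the eigenvalues of \( B_k(u;z^0) \) by arbitrarily small disjoint discs. Let \( N \) be a product of intervals which is a small enough neighbourhood of \( z^0 \). For \( z\in N\cap\Delta_n^\circ \), the number \( x(z)(k,u) \) lies in the union of the discs. Since \( N\cap\Delta_n^\circ \) is convex, it stays in one disc. Hence it has a limit at every \( z^0 \), and so extends continuously. Any limit point of the lines \( \ell_x(z) \) as \( z\to z^0 \) is a joint eigenline with eigenvalue \( x(z^0) \).

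(iii) At \( \iota_F(w) \) the factors placed at \( \pm\infty \) drop out of \( e_{ij}(u) \), and those placed at \( w_a \) enter only through the diagonal action of \( \glr \) on their product. Decompose each of these \( m \) products into irreducibles. This writes \( L(\lamb) \), independently of \( w \), as a direct sum of spaces \( L(\kappa_1,\ldots,\kappa_m) \) on which \( B_k(u;\iota_F(w)) \) acts as \( B_k(u;w) \). A nonzero joint eigenspace in such a summand is a \( \glr \)-module, so contains a singular vector. By (ii), at each \( w\in\Delta_m^\circ \) the function \( x_F \) therefore agrees with one of finitely many branches. The sets on which it agrees with the various branches are closed, and they are disjoint by (i). As \( \Delta_m^\circ \) is connected, \( x_F \) agrees with a single branch on \( \Delta_m^\circ \), and hence on \( \Delta_m \).
\end{proof}

This defines face maps on the sets \( E_n \). For reversal, put \( \bar z = (-z_n,\ldots,-z_1) \) and
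\[
\bar x(z)(k,u) = (-1)^k\,x(\bar z)(k,-u).
\]
Permutations act on coordinates and on tensor factors, and \( \D \) is unchanged when both are permuted together. With \eqref{eq:affine}, this shows that \( \bar x \) is a branch of type \( ((\lambda_n,\ldots,\lambda_1),\mu) \), and that
\begin{equation}
\label{eq:reverse}
\ell_{\bar x}(\bar z) = \hat s_{1n}\,\ell_x(z).
\end{equation}
The identities \eqref{eq:faces} follow from the corresponding identities among the maps \( \iota_F \) and \( z\mapsto\bar z \). By Lemma~\ref{lem:branches}(ii), a branch of type \( (\lamb,\mu) \) has \( x_{a-1,a}=\lambda_a \) and \( x_{0n}=\mu \). So \( E(\lamb)_\mu \) is the set of branches of this type, and evaluation at any \( z\in\Delta_n^\circ \) identifies it with \( \bspec(\lamb;z)_\mu \).

\subsection{Wall crossing}
\label{sec:wall}

Fix \( p<q \) and let \( m = q-p+1 \). Choose \( y\in\Delta_m^\circ \), and \( w\in\Delta_{n-m+1}^\circ \) with \( w_p=0 \). For small \( t\in\CC \) put
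\[
z(t) = (w_1,\ldots,w_{p-1},\,ty_1,\ldots,ty_m,\,w_{p+1},\ldots,w_{n-m+1}).
\]
Then \( z(t)\in\Delta_n^\circ \) for \( t>0 \), and \( \hat s_{pq}z(t)\in\Delta_n^\circ \) for \( t<0 \). As \( t \) decreases to \( 0 \),
\begin{equation}
\label{eq:limits}
z(t)/t\longrightarrow\iota_I(y) \quad\text{and}\quad z(t)\longrightarrow\iota_O(w).
\end{equation}

\begin{Proposition}
\label{prp:wall}
The sets \( E_n \) satisfy \textup{(P1)}. Moreover \( z(t)\in U \) for small \( t\ne0 \). For each \( x\in E(\lamb)_\mu \) there is a line \( \ell(t) \), holomorphic on a disc about \( 0 \), which is a Bethe eigenline at \( z(t) \) for \( t\neq0 \) and satisfies
\[
\ell(t) = \ell_x(z(t)) \ \text{ for } t>0, \qquad \hat s_{pq}\,\ell(t) = \ell_{s_{pq}x}(\hat s_{pq}z(t)) \ \text{ for } t<0 .
\]
\end{Proposition}

\begin{proof}
Consider the two families of operators \( B_k(u;z(t)/t) \) and \( B_k(u;z(t)) \), with \( u\notin\RR \). Each operator is holomorphic near \( t=0 \), and by \eqref{eq:affine} it lies in \( A(\lamb;z(t))_\mu \) for small \( t\ne0 \). Decomposing the product of the factors \( p,\ldots,q \) gives
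\[
\Lmu = \bigoplus_\nu L(\lambda_p,\ldots,\lambda_q)^{\sing}_\nu\ox L(\lambda_1,\ldots,\lambda_{p-1},\nu,\lambda_{q+1},\ldots,\lambda_n)^{\sing}_\mu .
\]
At \( t=0 \) the first family acts on each summand as \( B_k(u;y)\ox1 \), and the second as \( 1\ox B_k(u;w) \). So \( \Lmu \) is the direct sum of the joint eigenlines \( \ell_{x'}(y)\ox\ell_{x''}(w) \), where \( (x',x'') \) runs over the target of the map in (P1). The eigenvalues \( (x'(y),x''(w)) \) are distinct by Lemma~\ref{lem:branches}(i).

Apply Section~\ref{sec:simple} to a linear combination of members of the two families. It shows that \( z(t)\in U \) for small \( t\ne0 \), and that the Bethe eigenlines at \( z(t) \) are holomorphic deformations \( \ell(t) \) of the lines \( \ell(0) = \ell_{x'}(y)\ox\ell_{x''}(w) \). For \( t>0 \) each \( \ell(t) \) stays in one sheet, so
\[
\ell(t) = \ell_x(z(t)) = \ell_x(z(t)/t)
\]
for a unique \( x\in E(\lamb)_\mu \), and \( (x',x'')\mapsto x \) is a bijection. The eigenvalues of the two families on \( \ell(t) \) are \( x(z(t)/t) \) and \( x(z(t)) \). Letting \( t \) decrease to \( 0 \) and using \eqref{eq:limits}, we get \( x_I(y)=x'(y) \) and \( x_O(w)=x''(w) \). Thus \( (x_I,x_O)=(x',x'') \), which proves (P1).

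For \( t<0 \), the curve \( \hat s_{pq}z(t) \) has the same form as before, with \( \bar y \) in place of \( y \) and positive parameter \( -t \). Along it, \( \hat s_{pq}\ell(t) \) is a Bethe eigenline for \( \hat s_{pq}\lamb \). By \eqref{eq:reverse} its limit at \( 0 \) is \( \ell_{\overline{x'}}(\bar y)\ox\ell_{x''}(w) \). By the previous paragraph it belongs to the branch with inner part \( \overline{x'} \) and outer part \( x'' \). This branch is \( s_{pq}x \).
\end{proof}

\subsection{The local rule}

\begin{Proposition}
\label{prp:bethe}
The sets \( E_n \) form a polygon system.
\end{Proposition}

\begin{proof}
We have proved (P1), and (P2) is the Pieri rule. For (P3) assume \eqref{eq:two}, and let \( W = L(\sq,\nu,\sq)^{\sing}_\mu \). The Casimir element \( \sum_{k,l} e_{kl}e_{lk} \) acts on \( L(\kappa) \) by \( \sum_k\kappa_k(\kappa_k+r+1-2k) \). Expanding it on a tensor product shows that \( \Omega_{12}+\Omega_{13}+\Omega_{23} \) is a scalar \( c \) on \( W \), and that \( \Omega_{12} \) acts on \( L(\nu+\epsilon_k)\subseteq L(\sq,\nu) \) by \( \nu_k-k+1 \). The two eigenvalues of \( \Omega_{12} \) on \( W \) therefore differ by
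\begin{equation}
\label{eq:gap}
(\nu_i-\nu_j)+(j-i)\ge2 .
\end{equation}
Here \( \nu_i>\nu_j \) because \( \nu+\epsilon_j \) is a partition.

Suppose reversal fixes both branches. Take \( z = \bar z = (-1,0,1) \). The operator \( \Omega_{13} \) is the swap of the two factors \( \CC^r \), so by \eqref{eq:reverse} it preserves both Bethe eigenlines at \( z \). Hence it commutes on \( W \) with \( H_2(z) = \Omega_{12}-\Omega_{23} \). But conjugation by the swap changes the sign of this operator. So \( \Omega_{12}=\Omega_{23} \) on \( W \), which gives \( 2\Omega_{12} = c-\Omega_{13} \). As \( \Omega_{13}^2=1 \), the eigenvalues of \( \Omega_{12} \) on \( W \) differ by at most \( 1 \). This contradicts \eqref{eq:gap}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

If some \( \lambda_a \) is empty, add a column of length \( r \) to it and to \( \mu \). This conjugates \( \D \) by \( u-z_a \), so it does not change the Bethe algebra, and it only shifts the weights of the crystal. We may therefore assume that \( \lamb\in\Part^n \).

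Propositions~\ref{prp:crystals} and~\ref{prp:bethe} and Theorem~\ref{thm:unique} give canonical bijections \( \phi:E_n\to C_n \) commuting with every \( s_{pq} \). In particular the maps \( s_{pq} \) define an action of \( J_n \) on \( E_n \). For \( z\in\Delta_n^\circ \) we obtain a \( PJ_n \)-equivariant bijection
\[
\bspec(\lamb;z)_\mu = E(\lamb)_\mu\xrightarrow{\ \phi\ }C(\lamb)_\mu = \Bmu .
\]
It remains to see that \( PJ_n \) acts on the left hand side by elements of \( \Gal(\pi;z) \).

For \( \sigma\in S_n \), permuting coordinates and tensor factors identifies the sheets of \( \pi \) over the chamber \( \sigma^{-1}\Delta_n^\circ \) with \( E(\sigma\lamb)_\mu \). Apply Proposition~\ref{prp:wall} to \( \sigma\lamb \), and let \( t \) go from the positive to the negative real axis along a small half circle. Then \( \sigma^{-1}z(t) \) is a path in \( U \) from \( \sigma^{-1}\Delta_n^\circ \) to \( (\hat s_{pq}\sigma)^{-1}\Delta_n^\circ \), and it transports the sheets by \( s_{pq} \).

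Write \( g\in PJ_n \) as a word in the generators. Starting at \( z \), follow the corresponding half circles in turn, joining them by paths inside the chambers. Since \( \hat g=1 \) we finish in \( \Delta_n^\circ \), and can return to \( z \) there. The result is a loop in \( U \) whose monodromy is the action of \( g \). So the action is a homomorphism \( PJ_n\to\Gal(\pi;z) \). Finally \( U \) is path connected, and transport along a path carries the homomorphism and the bijection to any other point of \( U \). \qed

\subsection{Monodromy in Rybnikov's compactification}

No compactification has been used so far. To state the conjecture in its original form we recall two facts.

First, \( PJ_n \) is the fundamental group of \( \M(\RR) \), based in the chamber \( \Delta_n^\circ \)~\cite{DJS,HK}. A word in the generators corresponds to a path from chamber to chamber, in which \( s_{pq} \) crosses the wall where the points in positions \( p,\ldots,q \) collide. The letter \( s_{1n} \) crosses no wall, and only replaces the representative \( z \) by \( -z \). Second, Rybnikov~\cite{Ryb} extends the Bethe algebras to \( \M \) and shows that their spectrum is simple at all real points. The eigenlines vary continuously and form a covering of \( \M(\RR) \).

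\begin{Theorem}
\label{thm:etingof}
The monodromy of this covering is the homomorphism of Theorem~\ref{thm:main}. In particular its fibre is isomorphic to \( \Bmu \) as a \( PJ_n \)-set.
\end{Theorem}

\begin{proof}
The letter \( s_{pq} \) is represented by the path \( \sigma^{-1}z(t) \), with \( t \) now passing through \( 0 \) along the real axis. By continuity, the lifts of this path are given by the lines \( \ell(t) \) of Proposition~\ref{prp:wall}, which are distinct at \( t=0 \). They are holomorphic on a disc, so transport along the diameter equals transport along the half circle.
\end{proof}

In the same way, the diameter and the half circle give the same transport in any finite extension of \( \pi \) to \( \M(\CC) \) which is a covering near the real locus. Speyer's family is such an extension, so the homomorphism constructed here is the one defined in~\cite{Whi}.

\begin{thebibliography}{99}

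\bibitem{DJS}
M.~Davis, T.~Januszkiewicz, and R.~Scott.
Fundamental groups of blow-ups.
\emph{Adv. Math.}, 177(1):115--179, 2003.

\bibitem{DK}
T.~Dyckerhoff and M.~Kapranov.
\emph{Higher Segal spaces}.
Lecture Notes in Mathematics 2244. Springer, 2019.

\bibitem{FFR}
B.~Feigin, E.~Frenkel, and N.~Reshetikhin.
Gaudin model, Bethe ansatz and critical level.
\emph{Comm. Math. Phys.}, 166(1):27--62, 1994.

\bibitem{Fom}
S.~Fomin.
Knuth equivalence, jeu de taquin, and the Littlewood--Richardson rule.
Appendix~1 to Chapter~7 of R.~P. Stanley, \emph{Enumerative combinatorics, Vol.~2}. Cambridge University Press, 1999.

\bibitem{HKRW}
I.~Halacheva, J.~Kamnitzer, L.~Rybnikov, and A.~Weekes.
Crystals and monodromy of Bethe vectors.
\emph{Duke Math. J.}, 169(12):2337--2419, 2020.

\bibitem{Har}
J.~Harris.
Galois groups of enumerative problems.
\emph{Duke Math. J.}, 46(4):685--724, 1979.

\bibitem{HK}
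A.~Henriques and J.~Kamnitzer.
Crystals and coboundary categories.
\emph{Duke Math. J.}, 132(2):191--216, 2006.

\bibitem{HoK}
J.~Hong and S.-J. Kang.
\emph{Introduction to quantum groups and crystal bases}.
Graduate Studies in Mathematics 42. American Mathematical Society, 2002.

\bibitem{KR}
J.~Kamnitzer and L.~Rybnikov.
Cactus flower spaces and monodromy of Bethe vectors.
arXiv:2507.12829, 2025.

\bibitem{KTW}
A.~Knutson, T.~Tao, and C.~Woodward.
A positive proof of the Littlewood--Richardson rule using the octahedron recurrence.
\emph{Electron. J. Combin.}, 11:R61, 2004.

\bibitem{vL}
M.~A.~A. van Leeuwen.
An analogue of jeu de taquin for Littelmann's crystal paths.
\emph{S\'em. Lothar. Combin.}, 41:B41b, 1998.

\bibitem{Len}
C.~Lenart.
On the combinatorics of crystal graphs, II. The crystal commutor.
\emph{Proc. Amer. Math. Soc.}, 136:825--837, 2008.

\bibitem{MTV06}
E.~Mukhin, V.~Tarasov, and A.~Varchenko.
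Bethe eigenvectors of higher transfer matrices.
\emph{J. Stat. Mech. Theory Exp.}, 2006(8):P08002, 2006.

\bibitem{MTV09}
E.~Mukhin, V.~Tarasov, and A.~Varchenko.
Schubert calculus and representations of the general linear group.
\emph{J. Amer. Math. Soc.}, 22(4):909--940, 2009.

\bibitem{OV}
A.~Okounkov and A.~Vershik.
A new approach to representation theory of symmetric groups.
\emph{Selecta Math. (N.S.)}, 2(4):581--605, 1996.

\bibitem{Pur}
K.~Purbhoo.
Jeu de taquin and a monodromy problem for Wronskians of polynomials.
\emph{Adv. Math.}, 224(3):827--862, 2010.

\bibitem{Ryb}
L.~Rybnikov.
Cactus group and monodromy of Bethe vectors.
\emph{Int. Math. Res. Not. IMRN}, 2018(1):202--235, 2018.

\bibitem{Spe}
D.~E. Speyer.
Schubert problems with respect to osculating flags of stable rational curves.
\emph{Algebr. Geom.}, 1(1):14--45, 2014.

\bibitem{Tal}
D.~Talalaev.
The quantum Gaudin system.
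\emph{Funct. Anal. Appl.}, 40(1):73--77, 2006.

\bibitem{Wes}
B.~W. Westbury.
Coboundary categories and local rules.
arXiv:1705.07141, 2017.

\bibitem{Whi}
N.~White.
The monodromy of real Bethe vectors for the Gaudin model.
\emph{J. Comb. Algebra}, 2(3):259--300, 2018. arXiv:1511.04740.

\end{thebibliography}

\end{document}
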